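\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ham}{\mathrm{ham}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
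\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\title[Symplectic loops and complexity one]{Symplectic loops and group actions\\ of complexity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a closed connected symplectic manifold admits a symplectic action of a compact connected Lie group of complexity at most one. We prove that, for every symplectic form on this manifold, a loop of symplectomorphisms has zero flux if and only if its orbits have finite order in the fundamental group. For loops in an acting torus, this proves a conjecture of Henigman and Karshon and extends their theorem on $T^{n-1}$ actions. The bound on the complexity is optimal: for every $n\ge 3$ we construct a free symplectic $T^{n-2}$ action with contractible orbits on a closed $2n$-manifold. The construction also answers two further questions of Henigman and Karshon.
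\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Flux versus orbits}

A loop $\lambda=(\lambda_t)$ of symplectomorphisms of a closed connected symplectic manifold $(M^{2n},\omega)$, based at the identity, has two basic invariants. They are its flux $\Flux(\lambda)\in H^1(M;\R)$ and the class $\ev(\lambda)\in\pi_1(M)$ of an orbit $t\mapsto\lambda_t(x)$. A circle action has zero flux exactly when it is Hamiltonian. It then has a fixed point, so $\ev(\lambda)=1$. By Floer theory, $\ev(\lambda)=1$ for every loop with zero flux; see \cite[\S1.2]{LMP} and \cite[Proposition 2.2]{McDuffSurvey}. This paper concerns the converse.

The converse holds if $M$ has the weak Lefschetz property, is symplectically aspherical, or is spherically monotone; see Atallah \cite{Atallah}, which also gives the history of these cases. It holds for circle actions in dimension four, by McDuff \cite{McDuff} and Lalonde--McDuff--Polterovich \cite{LMP}. It fails in dimension six, for the circle actions constructed by McDuff \cite{McDuff}, Kotschick \cite{Kotschick}, Tolman \cite{Tolman}, and Jang--Tolman \cite{JT}.

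The closest earlier work is that of Henigman and Karshon \cite{HK}. They consider faithful symplectic actions of tori of dimension at least $n-1$, and prove that null-homotopic orbit maps force such an action to be Hamiltonian \cite[Theorem 1.1]{HK}. If the orbits are isotropic, they prove that $\ev$ has infinite order on each non-Hamiltonian subcircle \cite[Theorem 1.3]{HK}, and they conjecture a version for non-isotropic orbits \cite[Conjecture 8.5]{HK}. Before that, Kim \cite{Kim} had treated actions with fixed points, and Benoist \cite{Benoist} and Duistermaat--Pelayo \cite{DP} had treated coisotropic orbits.

Let a compact connected Lie group $G$ act symplectically on $M$. By the \textbf{complexity} of the action we mean half the maximal rank of $\omega$ on the symplectic orthogonal $(T_x(G\cdot x))^\omega$, as $G\cdot x$ ranges over the principal orbits. For a Hamiltonian action, this is half the dimension of a generic reduced space. For a faithful $T^m$ action with isotropic orbits, it is $n-m$.

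\begin{theorem}\label{thm:main}
Suppose that a closed connected symplectic manifold $(M,\omega)$ admits a symplectic action of a compact connected Lie group of complexity at most one. Let $\omega'$ be any symplectic form on $M$, and let $\lambda$ be any loop of symplectomorphisms of $(M,\omega')$. Then the following are equivalent.
\begin{enumerate}
\item The flux of $\lambda$ is zero.
\item The class $\ev(\lambda)\in\pi_1(M)$ is trivial.
\item The class $\ev(\lambda)\in\pi_1(M)$ has finite order.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proofs}. The new implication is (3)$\Rightarrow$(1). In comparison with \cite{HK}, the group need not be abelian, its orbits need not be isotropic, the loop need not lie in the group or commute with it, and the form $\omega'$ need not be invariant. The three conditions in \cite{Atallah} can all fail under our hypothesis, as they do for the product of the Kodaira--Thurston manifold with two spheres of different areas.

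The proof replaces the action by a cohomological property of $M$: the Todd class pairs $H^1(M;\R)$ faithfully with the cohomology of $\pi_1(M)$. This property controls all loops of diffeomorphisms at once. It passes to $M$ from the minimum of any Hamiltonian circle action. By taking a suitable minimum we dispose of the Hamiltonian part of the group, and what remains is a torus action whose reduced spaces are surfaces or points. In particular, we do not need the Moser theorem for complexity one spaces that is used in \cite{HK}.

One action of small complexity thus constrains all other actions on the same manifold.

\begin{corollary}\label{cor:tfae}
Let $M$ be as in Theorem~\ref{thm:main}. Consider an action of a compact connected Lie group $G'$ on $M$, of arbitrary complexity, that preserves some symplectic form. Then the following are equivalent.
\begin{enumerate}
\item The action is Hamiltonian.
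\item A maximal torus of $G'$ has a fixed point.
\item The orbit maps induce the trivial homomorphism $\pi_1(G')\to\pi_1(M)$.
\item This homomorphism has finite image.
\end{enumerate}
\end{corollary}

We obtain Theorem~\ref{thm:main} from the following stronger statement, in which symmetry of small complexity is needed only on a submanifold.

\begin{theorem}\label{thm:diff}
Let $(M,\omega)$ be a closed connected symplectic manifold with a Hamiltonian circle action, possibly trivial. Suppose that the minimum set of the momentum map admits a symplectic action of a compact connected Lie group of complexity at most one. Let $\lambda$ be a loop of diffeomorphisms of $M$ such that $\ev(\lambda)$ has finite order. Then for every closed curve $\gamma$ in $M$, the torus $(t,s)\mapsto\lambda_t(\gamma(s))$ is zero in $H_2(M;\R)$.
\end{theorem}

\subsection{Non-isotropic orbits and non-existence of actions}

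For a symplectic action of a torus $T$, let $\omega_T$ be the constant two-form on $T$ obtained by pulling back $\omega$ by an orbit map, and let $T_\ham$ be the largest subtorus whose action is Hamiltonian. The next theorem contains \cite[Conjecture 8.5]{HK}. Its case $r=0$ is Theorem~1.3 and Lemma~1.5 of \cite{HK}.

\begin{theorem}\label{thm:torus}
Consider a faithful symplectic action of an $m$-dimensional torus $T$ on a closed connected symplectic $2n$-manifold $M$. Let $2r$ be the rank of $\omega_T$, and assume that $m\ge n+r-1$. Then the sequence
\[
0\longrightarrow\pi_1(T_\ham)\longrightarrow\pi_1(T)\longrightarrow\pi_1(M)
\]
is exact. Every orbit of a non-Hamiltonian subcircle has infinite order in $\pi_1(M)$, and every subtorus complementary to $T_\ham$ acts locally freely.
\end{theorem}

It is shown in \cite[Corollary 1.4]{HK} that certain circle actions do not extend to actions of larger tori. Theorem~\ref{thm:main} rules out such torus actions whether or not they contain the circle, and for all symplectic forms.

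\begin{corollary}\label{cor:nonexistence}
Suppose that a closed connected manifold $M$ carries a non-Hamiltonian symplectic circle action with null-homotopic orbit maps. Then no symplectic form on $M$ admits a symplectic action of a compact connected Lie group of complexity at most one.

If, in addition, $\dim M=6$ and either $\chi(M)\neq0$ or $b_1(M)\le1$, then no faithful $T^2$ action on $M$ preserves a symplectic form. This applies to the manifolds of \cite{Tolman,JT}.
\end{corollary}

\subsection{Free actions of complexity two}

Products of the six-dimensional examples with spheres already show that complexity two is too large \cite[\S1.1]{HK}. In those products a single circle is responsible for the failure. We show that the whole torus can be.

\begin{theorem}\label{thm:examples}
For every $d\ge1$ there is a closed connected symplectic manifold $M_d$ of dimension $2d+4$, with $\pi_1(M_d)\cong\Z^d$, and a free symplectic $T^d$ action on it whose orbits are contractible. It has a torus-valued momentum map, and for any given $N\ge d+1$ one can arrange that the reduced spaces are diffeomorphic to the elliptic surface $E(N)$.
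\end{theorem}

For $d=1$ and $N\ge3$ the reduced spaces are not homeomorphic to a K3 surface, which solves \cite[Problem 8.3]{HK}. A variant answers \cite[Question 8.2]{HK}; see Example~\ref{ex:some}. Together, Theorems~\ref{thm:torus} and~\ref{thm:examples} determine which ranks the kernel of $\pi_1(T)\to\pi_1(M)$ can have.

\begin{corollary}\label{cor:ranks}
Let $k,m,h,h',h''$ be non-negative integers. There is a faithful symplectic action of $T=T^m$ of complexity $k$ on a closed connected symplectic manifold $M$ with
\[
\dim T_\ham=h,\qquad \operatorname{rank}\ker\big(\pi_1(T)\to\pi_1(M)\big)=h',\qquad \dim\ker\omega_T=h''
\]
if and only if $h\le h'\le h''\le m$, the number $m-h''$ is even, and either $k\ge2$ or $h=h'$.
\end{corollary}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls facts about complexity and about torus actions. Section~\ref{sec:loops} introduces the cohomological property and applies it to loops of diffeomorphisms. Section~\ref{sec:todd} shows that this property can be tested at the minimum of a Hamiltonian circle action. Section~\ref{sec:pure} verifies it for torus actions with no Hamiltonian part. These results are combined in Section~\ref{sec:proofs}. Section~\ref{sec:free} contains the examples, and Section~\ref{sec:open} describes what we leave open.

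\section{Preliminaries}\label{sec:prelim}

This section fixes notation and recalls known results. Cohomology has real coefficients unless we say otherwise. Actions need not be faithful. We write $\xi_M$ for the vector field of a Lie algebra element $\xi$, and momentum maps satisfy $\iota_{\xi_M}\omega=-d\mu^\xi$.

\subsection{Complexity}

The following description makes no reference to principal orbits.

\begin{lemma}\label{lem:poisson}
A symplectic action of a compact connected Lie group on a closed connected symplectic manifold has complexity at least $k$ if and only if there are invariant smooth functions $f_1,\dots,f_{2k}$ such that $\det(\{f_i,f_j\})$ is not identically zero.
\end{lemma}

\begin{proof}
At a point $x$ of a principal orbit, the stabilizer acts trivially on a slice. So the differentials of invariant functions at $x$ form the annihilator of $T_x(G\cdot x)$, and their Hamiltonian vectors form $(T_x(G\cdot x))^\omega$. Since the principal orbits are dense, a determinant that is not identically zero is non-zero at one of them.
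\end{proof}

\subsection{Symplectic torus actions}\label{sub:torus}

Consider a symplectic action of a torus $T$ on a closed connected manifold $(M^{2n},\omega)$. Identify $\pi_1(T)$ with the integral lattice $\ft_\Z$, and $H_1(T;\R)$ with $\ft$. The kernel $\ft_0$ of the map $\ft\to H_1(M;\R)$ induced by an orbit map is a rational subspace.

If $\theta$ is a closed invariant one-form, then $\theta(\xi_M)$ is constant by Cartan's formula. The constant is the value of $[\theta]$ on the image of $\xi$ in $H_1(M;\R)$. Now let $\omega'$ be any closed invariant two-form, and take $\theta=\iota_{\eta_M}\omega'$. We see that $\omega'_T(\eta,\xi):=\omega'(\eta_M,\xi_M)$ is constant on $M$, and that
\begin{equation}\label{eq:t0}
\omega'_T\in\Lambda^2(\ft/\ft_0)^*.
\end{equation}
The form $\omega'_T$ is rational if $[\omega']$ is, because it represents the pullback of $[\omega']$ by an orbit map.

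Suppose that the action has finite kernel, that $\dim T=m$, and that $\omega_T$ has rank $2r$. At a principal orbit, $(T_x(T\cdot x))^\omega$ has dimension $2n-m$, and the radical of $\omega$ on it is isomorphic to $\ker\omega_T$, which has dimension $m-2r$. Hence the complexity is
\begin{equation}\label{eq:complexity}
k=n+r-m.
\end{equation}

By Benoist \cite[Corollary 3.2]{Benoist}, the elements $\xi\in\ft$ for which $\iota_{\xi_M}\omega$ is exact form the Lie algebra of a subtorus $T_\ham$. As in \cite{HK}, we call the action \textbf{purely non-Hamiltonian} if $T_\ham$ is trivial. Such an action has finite kernel.

\subsection{Extrema of momentum maps}

Part (a) of the next lemma is due to H.~Li \cite{Li}, and part (b) to McDuff \cite{McDuff}. We recall the arguments.

\begin{lemma}\label{lem:morse}
Consider a symplectic circle action on a closed connected symplectic manifold $(M,\omega)$.
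\begin{enumerate}
\item[(a)] If the action is Hamiltonian, then the minimum set $F$ is a connected symplectic submanifold, it is the only fixed component with no negative weight, and the inclusion induces an isomorphism $\pi_1(F)\to\pi_1(M)$.
\item[(b)] If the action is not Hamiltonian and $[\omega]$ is integral, then each fixed point has both a positive and a negative weight.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a proper Hamiltonian $H$, on $M$ in case (a) and on a connected infinite cyclic cover in case (b). It is a Morse--Bott function whose indices are twice the numbers of negative weights. No index equals one, so components of sublevel sets never merge as the level rises. Hence all sublevel sets are connected, and a local minimum must be the unique global minimum. In case (b), $H$ is unbounded in both directions, so neither $H$ nor $-H$ has a local minimum.

In case (a), passing a critical manifold of index at least four does not change the fundamental group of the sublevel set. Passing one of index two kills the class of an orbit in the lower sublevel set. The downward flow of an invariant gradient contracts this orbit to a fixed point, so its class was already trivial.
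\end{proof}

\section{Loops of diffeomorphisms}\label{sec:loops}

In this section we give a criterion for the conclusion of Theorem~\ref{thm:diff}. It uses the derivation associated with a loop, a standard tool for studying flux; see \cite{LO,LMP,KKM}.

Let $M$ be closed and connected, and let $(\lambda_t)_{t\in\R/\Z}$ be a smooth loop of diffeomorphisms with $\lambda_0=\mathrm{id}$. Put $\Lambda(t,x)=\lambda_t(x)$, and define $\partial_\lambda\colon H^*(M)\to H^{*-1}(M)$ by
\[
\Lambda^*u=1\times u+[dt]\times\partial_\lambda u .
\]
Since $\Lambda^*$ is a ring homomorphism, $\partial_\lambda$ is a graded derivation. For $u\in H^2(M)$, the value of $\partial_\lambda u$ on a closed curve is the value of $u$ on the torus that the curve sweeps out. If $\lambda$ preserves a symplectic form $\omega'$, then
\begin{equation}\label{eq:flux}
\Flux(\lambda)=\partial_\lambda[\omega'].
\end{equation}

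Let $\pi=\pi_1(M)$, let $\kappa\colon M\to B\pi$ classify the universal cover, and set
\[
\cA(M):=\kappa^*H^*(B\pi)\subset H^*(M).
\]
This subring contains $H^1(M)$. A symplectic manifold has a Todd class, which satisfies
\[
\Td(M)=1+\tfrac12c_1(M)+\cdots=e^{c_1(M)/2}\hat A(M),
\]
where $\hat A(M)$ is a polynomial in the Pontryagin classes.

\begin{definition}\label{def:todd}
A closed connected symplectic manifold $M$ is \textbf{Todd-nondegenerate} if for every non-zero $a\in H^1(M)$ there is $\beta\in\cA(M)$ with $\int_Ma\,\beta\,\Td(M)\ne0$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $M$ be Todd-nondegenerate, and let $\lambda$ be a loop of diffeomorphisms such that $\ev(\lambda)$ has finite order. Then $\partial_\lambda$ vanishes on $H^2(M)$.
\end{proposition}

\begin{proof}
Traversing the loop $N$ times multiplies $\partial_\lambda$ by $N$, so we may assume that $\ev(\lambda)=1$. Let $\pr\colon S^1\times M\to M$ be the projection. The maps $\kappa\circ\Lambda$ and $\kappa\circ\pr$ induce the same homomorphism of fundamental groups, so they are homotopic. Thus $\partial_\lambda$ vanishes on $\cA(M)$. The differentials of the $\lambda_t$ give an isomorphism $\pr^*TM\cong\Lambda^*TM$, so $\partial_\lambda$ also vanishes on the Pontryagin classes.

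Let $\dim M=2n$ and $u\in H^2(M)$. Let $\gamma$ be a class of degree $2n-1-2j$ in the ring generated by $\cA(M)$ and the Pontryagin classes. The class $u^{j+1}\gamma$ has degree $2n+1$, so it is zero, and
\[
0=\partial_\lambda(u^{j+1}\gamma)=(j+1)\,(\partial_\lambda u)\,u^j\gamma .
\]
It follows that $\partial_\lambda u$ lies in the left kernel of the pairing
\[
B_u\colon H^1(M)\times\cA(M)\to\R,\qquad B_u(a,\beta)=\int_Ma\,\beta\,e^u\hat A(M).
\]
This is a pairing of finite-dimensional spaces that depends continuously on $u$. Hence the classes $u$ for which its left kernel is zero form an open subset of $H^2(M)$. By hypothesis, this subset contains $c_1(M)/2$. So the linear map $\partial_\lambda$ vanishes on a non-empty open subset of $H^2(M)$, and therefore on all of $H^2(M)$.
\end{proof}

\section{Higher Todd numbers}\label{sec:todd}

In this section we compare a Hamiltonian circle manifold with its minimum. For $\beta=1$, the following proposition is the classical fixed point formula for the Todd genus; see Krichever \cite{Krichever} and, in the symplectic setting, Feldman \cite{Feldman}. The proof is the rigidity argument of Atiyah--Hirzebruch \cite{AH}, twisted by classes from the fundamental group in the spirit of Browder--Hsiang \cite{BH}.

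\begin{proposition}\label{prop:todd}
Let $F$ be the minimum set of a Hamiltonian circle action on a closed connected symplectic manifold $M$. Then for every $\beta\in\cA(M)$,
\[
\int_M\beta\,\Td(M)=\int_F\beta|_F\,\Td(F).
\]
\end{proposition}

\begin{proof}
The Borel fibration $M\to M_{S^1}\to BS^1$ has a section, given by a fixed point. So $\pi_1(M)\to\pi_1(M_{S^1})$ is an isomorphism, and $\kappa$ extends, up to homotopy, to a map $M_{S^1}\to B\pi$. Pulling back by this map gives an equivariant extension $\hat\beta$ of $\beta$. For a fixed component $Z$, the restricted map $Z\times BS^1\to B\pi$ factors through $Z$ up to homotopy, because $BS^1$ is simply connected. Hence $\hat\beta|_Z=\beta|_Z\otimes1$.

Choose an invariant compatible almost complex structure. For each fixed component $Z$, let $x_j$ be the Chern roots of the weight subbundles of its normal bundle, and let $w_j\neq0$ be the corresponding weights. Define
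\[
R(z)=\sum_Z\int_Z\beta\,\Td(Z)\prod_j\frac1{1-z^{-w_j}e^{-x_j}} .
\]
Each factor is given by the expansion
\[
\frac1{1-se^{-x}}=\sum_{l\ge0}\frac{s^l(e^{-x}-1)^l}{(1-s)^{l+1}},\qquad s=z^{-w},
\]
of which only finitely many terms contribute. It tends to $1$ as $s\to0$ and to $0$ as $s\to\infty$. So $R$ is a rational function, it is finite at $0$ and $\infty$, and its poles can only be roots of unity. Only the components whose normal weights are all positive contribute to $R(\infty)$. By Lemma~\ref{lem:morse}(a),
\[
R(\infty)=\int_F\beta\,\Td(F).
\]

Let $\zeta\in S^1$ be a root of unity, and let $Y$ be a component of its fixed set $M^\zeta$. This is an invariant almost complex submanifold. Let $y_i$ be the equivariant Chern roots of $TY$. Let $y'_l$ be those of the eigenbundles of $\zeta$ in the normal bundle of $Y$, with eigenvalues $\zeta_l\ne1$. Consider the class
\[
\Theta_Y=\hat\beta\,\prod_i\frac{y_i}{1-e^{-y_i}}\,\prod_l\frac1{1-\zeta_l^{-1}e^{-y'_l}}\ \in\ \prod_{q\ge0}H^q_{S^1}(Y;\C).
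\]
Its integral over $Y$ lies in $\C[[t]]$, where $t$ generates $H^2(BS^1;\Z)$. On a fixed component $Z\subset Y$, the equivariant normal roots are $x_j+w_jt$, and those tangent to $Y$ are the ones with $\zeta^{w_j}=1$. The Atiyah--Bott--Berline--Vergne localization formula \cite{AB,BV} therefore gives
\[
\int_Y\Theta_Y=\sum_{Z\subset Y}\int_Z\beta\,\Td(Z)\prod_j\frac1{1-\zeta^{-w_j}e^{-w_jt-x_j}} .
\]
Summing over $Y$, we find that the Laurent series of $R(\zeta e^t)$ at $t=0$ is $\sum_Y\int_Y\Theta_Y$, which has no negative powers of $t$. Thus $R$ has no poles on the Riemann sphere, and it is constant. For $\zeta=1$ we have $Y=M$, and the constant term of the series is $\int_M\beta\,\Td(M)$.
\end{proof}

\begin{corollary}\label{cor:minimum}
In the setting of Proposition~\ref{prop:todd}, if $F$ is Todd-nondegenerate, then so is $M$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:morse}(a), restriction maps $H^1(M)$ isomorphically to $H^1(F)$, and maps $\cA(M)$ onto $\cA(F)$. Apply Proposition~\ref{prop:todd} to the products $a\beta\in\cA(M)$.
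\end{proof}

\section{Purely non-Hamiltonian actions}\label{sec:pure}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:cover}
Suppose that a closed connected symplectic manifold $(F,\omega)$ admits a purely non-Hamiltonian symplectic action of a torus $A$, possibly trivial, of complexity $k\le1$. Then either the universal cover of $F$ is contractible, or it is homotopy equivalent to $S^2$ and $c_1(F)$ is non-zero on $\pi_2(F)$.
\end{proposition}

We may divide by the finite kernel and assume that the action is faithful. The first step is to reduce to isotropic orbits. Removing the symplectic part of the torus was proposed in \cite[Remark 8.7]{HK}, by means of an orbifold quotient. We use a transversal instead. This requires a rational approximation of $\omega$ that preserves the rank of $\omega_A$; for rank zero, see \cite[Appendix D]{HK}.

\begin{lemma}\label{lem:isotropic}
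It suffices to prove Proposition~\ref{prop:cover} when $[\omega]$ is integral and the orbits are isotropic.
\end{lemma}

\begin{proof}
Let $\fa_0$ be the kernel of $\fa\to H_1(F;\R)$. By \S\ref{sub:torus}, there are closed invariant one-forms $\theta_i$, with rational classes, such that the covectors $\xi\mapsto\theta_i(\xi_F)$ form a rational basis of $(\fa/\fa_0)^*$. Each $\sigma\in\Lambda^2(\fa/\fa_0)^*$ then determines a linear combination $\Phi(\sigma)$ of the forms $\theta_i\wedge\theta_j$ with $\Phi(\sigma)_A=\sigma$. Its class is rational if $\sigma$ is.

Let $2r$ be the rank of $\omega_A$. By \eqref{eq:t0} we can write $\omega_A=\sum_{i=1}^r\ell_i\wedge\ell_i'$ with linearly independent $\ell_i,\ell_i'\in(\fa/\fa_0)^*$. Approximating these covectors by rational ones gives a rational $\sigma$ of rank $2r$ close to $\omega_A$. Choose also a closed invariant two-form $\omega_1$ close to $\omega$ whose class is rational. Using \eqref{eq:t0} again, set
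\[
\omega'=\omega_1+\Phi\big(\sigma-(\omega_1)_A\big).
\]
This form is closed and invariant, its class is rational, and $\omega'_A=\sigma$. If the approximations are good enough, then $\omega'$ is symplectic with the same first Chern class as $\omega$, and the map $\xi\mapsto[\iota_{\xi_F}\omega']$ is still injective. By \eqref{eq:complexity}, the complexity is unchanged. After rescaling, we may thus assume that $[\omega]$ is integral.

Now $\ker\omega_A$ is the Lie algebra of a subtorus $L$. Let $S$ be a complementary subtorus; its orbits are symplectic. For $\xi\in\fs_\Z$, the form $\iota_{\xi_F}\omega$ has integral periods, so there is a momentum map $F\to\fs^*/\fs^*_\Z$. It is a submersion, and its fibres are symplectically orthogonal to the $S$-orbits. Hence they are symplectic submanifolds, and they are $L$-invariant. Let $F'$ be a component of a fibre.

The action map $S\times F'\to F$ is a local diffeomorphism of closed connected manifolds, hence a finite covering. It is $L$-equivariant, and it pulls $\omega$ back to $\omega_S\oplus\omega|_{F'}$. So $L$ acts faithfully on $F'$, with isotropic orbits. This action is purely non-Hamiltonian, because a form that is exact on a finite cover is exact. By \eqref{eq:complexity}, its complexity is $k$. Finally, the conclusion of Proposition~\ref{prop:cover} for $F'$ implies the same conclusion for $S\times F'$, and hence for $F$.
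\end{proof}

For the rest of the proof of Proposition~\ref{prop:cover}, a torus $L$ of dimension $d$ acts faithfully on $F^{2d+2k}$. The action is purely non-Hamiltonian, its orbits are isotropic, and $[\omega]$ is integral. The periods $\xi\mapsto\int_\gamma\iota_{\xi_F}\omega$ form a subgroup $P$ of $\fl^*_\Z$, and they span $\fl^*$. So we have an invariant momentum map to a compact torus,
\[
\mu\colon F\to B:=\fl^*/P,
\]
which is surjective on fundamental groups. Over a small ball in $B$, it is an ordinary proper momentum map.

Let $f$ be the density of the push-forward of Liouville measure by $\mu$. By the Duistermaat--Heckman theorem \cite{DH}, on the regular values $f$ is proportional to the volume of the reduced space, and the class of the reduced form varies affinely, with slope the real Chern class of the level set. In particular, for $k=1$ the function $f$ is locally affine on the regular values.

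The next lemma is a special case of the Splitting Lemma of \cite{HK}. The argument goes back to McDuff \cite{McDuff}; see also \cite{Graham,Kim}. We include it for completeness.

\begin{lemma}\label{lem:free}
The action of $L$ is locally free.
\end{lemma}

\begin{proof}
Suppose that some stabilizer $H$ has dimension $h\ge1$. By the local normal form for Hamiltonian actions \cite{GS}, a neighbourhood of the orbit is modelled on $L\times_H(\C^{h+k}\times\fh^0)$, where $H$ acts faithfully and diagonally on $\C^{h+k}$. Its weights span $\fh^*$. If $k=0$ they form a basis, so some circle in $H$ has only positive weights on $\C^h$. This contradicts Lemma~\ref{lem:morse}(b).

So $k=1$. Choose $h-1$ linearly independent weights. A point of the model at which exactly the corresponding coordinates of $\C^{h+1}$ are non-zero has a one-dimensional stabilizer. At any point with a one-dimensional stabilizer, the two weights on $\C^2$ are $p$ and $-q$ with $p,q>0$, by Lemma~\ref{lem:morse}(b).

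Finitely many non-trivial subtori occur as identity components of stabilizers. For each of them, $\mu$ maps each component of its fixed set into a translate of a subtorus of $B$, whose codimension is the dimension of that stabilizer. Call the translates of codimension one \emph{walls}. Let $B'$ be the union of the remaining translates and of the intersections of distinct walls. It is a finite union of translates of subtori of codimension at least two.

Choose $v\in P$ that is parallel to no wall. By the local model, the critical values contain a non-empty open subset of some wall. For a generic $y_0$ in that subset, the closed line $y_0+\R v$ misses $B'$.

Let $y$ be a critical value on this line, and let $\xi$ generate the circle that corresponds to the wall through $y$. Use coordinates $(s,\nu)$ centred at $y$, where $s=\langle\,\cdot-y,\xi\rangle$ and $\nu$ is parallel to the wall. The critical orbits over $y$ are isolated, so there are finitely many. In the model at one of them, put $u_j=|z_j|^2/2$. Then $\mu=(pu_1-qu_2,\nu)$, and Liouville measure pushes forward to a positive multiple of $du_1\,du_2\,d\nu$ on $\{u_1,u_2\ge0\}$. Let $\rho(u_1,u_2,\nu)$ be a smooth cut-off function that equals $1$ near the origin. The contribution of $\rho$ times Liouville measure to $f$ is a positive multiple of
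\[
\int_{\max(0,-s/q)}^\infty\rho\Big(\frac{s+qu_2}p,u_2,\nu\Big)\,du_2 .
\]
For small $(s,\nu)$, this is a smooth function minus $\max(0,-s)/q$. Near $y$, the remaining part of Liouville measure is supported where $\mu$ is a submersion, so it contributes a smooth function. Hence, near $y$,
\[
f=(\text{a smooth function})-C\max(0,-s)\quad\text{with }C>0.
\]

The function $\tau\mapsto f(y_0+\tau v)$ is therefore continuous and piecewise affine, and its slope drops at each critical value, in particular at $\tau=0$. But this function is periodic, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
By Lemma~\ref{lem:free}, $\mu$ is a submersion, hence a fibre bundle. It is surjective on fundamental groups, so its fibre $E$ is connected. Pulling the bundle back to $\fl^*$ shows that the universal covers satisfy $\widetilde F\cong\fl^*\times\widetilde E$. If $k=0$, then $E$ is one orbit and $\widetilde F$ is contractible.

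Let $k=1$. The function $f$ is locally affine on the compact torus $B$, so it is constant. Let $\alpha\in\Omega^1(E;\fl)$ be a connection form. By the Duistermaat--Heckman theorem, $\int_{E/L}d\alpha=0$. The quotient $E/L$ is a closed connected oriented two-dimensional orbifold, so $d\alpha$ is the differential of a basic form. Subtracting that form, we may assume that $\alpha$ is closed.

On $\widetilde E$ we can write $\alpha=d\phi$ with $\phi\colon\widetilde E\to\fl$. The vector group $\fl$ acts on $\widetilde E$, and $\phi(\xi\cdot e)=\phi(e)+\xi$. Therefore $\widetilde E\cong\fl\times\Sigma$, where $\Sigma=\phi^{-1}(0)$ is a simply connected surface without boundary. So $\widetilde F\cong\R^{2d}\times\Sigma$, and $\Sigma$ is a plane or a sphere.

Suppose that $\Sigma$ is a sphere. It is immersed in $E$ transversally to the orbits, which are the null leaves of $\omega|_E$. So it is symplectic. The orbit directions form a trivial Lagrangian subbundle of its symplectic normal bundle, which is therefore trivial. Hence $\langle c_1(F),\Sigma\rangle=2$.
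\end{proof}

\begin{corollary}\label{cor:pure}
A manifold $F$ as in Proposition~\ref{prop:cover} is Todd-nondegenerate.
\end{corollary}

\begin{proof}
Let $q=\dim F$ and $0\ne a\in H^1(F)$. If $\widetilde F$ is contractible, then $\cA(F)=H^*(F)$. Poincar\'e duality gives $\beta\in\cA(F)$ of degree $q-1$ with $\int_Fa\beta\Td(F)=\int_Fa\beta\neq0$.

Otherwise, the homotopy fibre of $\kappa\colon F\to B\pi_1(F)$ is $S^2$, and the classes $1$ and $c_1(F)$ restrict to a basis of its cohomology. By the Leray--Hirsch theorem, they form a basis of $H^*(F)$ over $H^*(B\pi_1(F))$. Since $H^{q+1}(F)=0$, we get $H^{q-1}(B\pi_1(F))=0$. So every class in $H^{q-1}(F)$ has the form $\beta\,c_1(F)$, with $\beta\in\cA(F)$ of degree $q-3$. By Poincar\'e duality, one such $\beta$ satisfies
\[
\int_Fa\,\beta\,\Td(F)=\tfrac12\int_Fa\,\beta\,c_1(F)\ne0.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

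In this section we prove Theorems~\ref{thm:main}, \ref{thm:diff} and~\ref{thm:torus}, and Corollaries~\ref{cor:tfae} and~\ref{cor:nonexistence}. The remaining ingredient is that passing to a generic minimum does not increase complexity.

\begin{proposition}\label{prop:main}
If a closed connected symplectic manifold $(M,\omega)$ admits a symplectic action of a compact connected Lie group $G$ of complexity at most one, then $M$ is Todd-nondegenerate.
\end{proposition}

\begin{proof}
Let $Z$ be the identity component of the centre of $G$, and write $Z=Z_\ham\times A$. The bracket of two symplectic vector fields is Hamiltonian, so the compact connected normal subgroup $K=[G,G]\cdot Z_\ham$ acts by Hamiltonian vector fields. Also, $G=K\cdot A$. Let $\mu\colon M\to\fk^*$ be the momentum map whose components have mean zero. By uniqueness, it is $K$-equivariant and $A$-invariant.

Let $T_K$ be a maximal torus of $K$. Only finitely many stabilizers occur, so there is $\xi$ in the integral lattice of $T_K$ such that the zero set of $\xi_M$ is $M^{T_K}$. Let $F$ be the minimum set of $\mu^\xi$. It is an $A$-invariant component of $M^{T_K}$. By Lemma~\ref{lem:morse}(a), the restriction $H^1(M)\to H^1(F)$ is injective, so the action of $A$ on $F$ is purely non-Hamiltonian. We claim that its complexity is at most one. Given this claim, $F$ is Todd-nondegenerate by Corollary~\ref{cor:pure}, and then so is $M$ by Corollary~\ref{cor:minimum}.

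By equivariance, $\mu(F)$ lies in $(\fk^*)^{T_K}=\ft_K^*$. The components $\mu^\eta$ with $\eta\in\ft_K$ are constant on $F$. So $\mu$ takes a single value $\nu$ on $F$. At any point of $\mu^{-1}(\nu)$ the function $\mu^\xi$ attains its minimum, and hence
\[
F=\mu^{-1}(\nu).
\]
The coadjoint stabilizer $K_\nu$ is connected, it preserves $F$, and its maximal torus $T_K$ acts trivially on $F$. Every element of $K_\nu$ is conjugate in $K_\nu$ to an element of $T_K$, so $K_\nu$ acts trivially on $F$. We obtain a map
\[
K/K_\nu\times F\to M,\qquad (gK_\nu,x)\mapsto g\cdot x .
\]
Its composition with $\mu$ is $(gK_\nu,x)\mapsto g\cdot\nu$, which shows that it is an embedding.

Consequently, each $A$-invariant smooth function $f$ on $F$ extends to a $G$-invariant function on the closed submanifold $K\cdot F$. Extending further and averaging, we get a $G$-invariant function $\tilde f$ on $M$. The Hamiltonian flow of $\tilde f$ preserves $\mu$, so it preserves $F$. As $F$ is symplectic, the flow restricts to the Hamiltonian flow of $f$. Thus $\{\tilde f_1,\tilde f_2\}|_F=\{f_1,f_2\}$ for any two such functions. The claim now follows from Lemma~\ref{lem:poisson}.
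\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
The minimum set is Todd-nondegenerate by Proposition~\ref{prop:main}, so $M$ is Todd-nondegenerate by Corollary~\ref{cor:minimum}. By Proposition~\ref{prop:criterion}, $\partial_\lambda$ vanishes on $H^2(M)$. This says that every class in $H^2(M)$ vanishes on every torus swept out by $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:diff} for the trivial circle action, together with \eqref{eq:flux}, gives (3)$\Rightarrow$(1). The implication (2)$\Rightarrow$(3) is clear. Finally, (1)$\Rightarrow$(2) holds on every closed symplectic manifold: a loop with zero flux is homotopic to a Hamiltonian loop, and Hamiltonian loops have contractible orbits \cite[Proposition 2.2]{McDuffSurvey}.
\end{proof}

This last implication is the only use of Floer theory in the paper, and the proofs below do not need it.

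\begin{proof}[Proof of Corollary~\ref{cor:tfae}]
A critical point of a generic component of the momentum map of a maximal torus $T'$ is fixed by $T'$, so (1) implies (2). The map $\pi_1(T')\to\pi_1(G')$ is onto and all orbit maps are homotopic, so (2) implies (3). Clearly (3) implies (4). If (4) holds, then every circle in the centre of $G'$ has zero flux, by Theorem~\ref{thm:main}. The generators of these circles, together with $[\fg',\fg']$, span $\fg'$. So every element of $\fg'$ has a Hamiltonian, and those of mean zero form an equivariant momentum map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
By \eqref{eq:complexity}, the complexity is at most one. An element $\xi\in\ft_\Z=\pi_1(T)$ generates a loop with flux $[\iota_{\xi_M}\omega]$. If $\xi\in\pi_1(T_\ham)$, then this loop has a fixed point, so its class in $\pi_1(M)$ is trivial. Otherwise its flux is non-zero, and its class has infinite order by Theorem~\ref{thm:main}. This proves exactness.

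In particular, a non-Hamiltonian subcircle has no fixed points. Each of its orbits, traversed once, has a positive power equal to the class just considered, so it has infinite order too. If a subtorus complementary to $T_\ham$ had a stabilizer of positive dimension, that stabilizer would contain a non-Hamiltonian circle with a fixed point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonexistence}]
The first assertion follows from Theorem~\ref{thm:main}, applied to the given circle action. For the second, consider a faithful $T^2$ action that preserves a symplectic form. If $\chi(M)\ne0$, then it has a fixed point, so $\omega_T=0$. If $b_1(M)\le1$, then $\omega_T=0$ by \eqref{eq:t0}. In both cases its complexity is one, contrary to the first assertion. The circle actions in \cite{Tolman,JT} have a non-empty finite fixed set, so those manifolds have $\chi\ne0$.
\end{proof}

\section{Free symplectic torus actions}\label{sec:free}

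In this section we prove Theorem~\ref{thm:examples} and Corollary~\ref{cor:ranks}. We use Gompf's symplectic sum \cite{Gompf}. Twisted sums of copies of $E(1)\times T^2$ along four-tori were used by Akhmedov \cite{Akhmedov} to construct symplectic Calabi--Yau six-manifolds. Here we choose gluing maps that commute with a torus action and kill its orbits.

Let $Q$ be a regular fibre of the rational elliptic surface $E(1)$, and choose a K\"ahler form for which $Q$ has area one. The complement $E(1)\setminus Q$ is simply connected. A neighbourhood of $Q$ is symplectomorphic to $T^2\times D$, where $D$ is a small open disc, compatibly with the framing of $Q$ given by the fibration. The fibre sum of $N$ copies of $E(1)$ is the elliptic surface $E(N)$, which has Euler characteristic $12N$. For these facts see \cite{Gompf,GompfStipsicz}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $V=T^2\times T^d\times T^d$, with coordinates $(x,y,t,z)$ modulo $1$ and symplectic form
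\[
\omega_V=dx\wedge dy+\sum_{i=1}^ddt_i\wedge dz_i .
\]
The torus $T=T^d$ acts by translating $z$. It acts in the same way on $V\times S^2$ and on $Y=E(1)\times T^d\times T^d$, and $Y$ contains $V\times D$ as an invariant open subset. With $e_j$ the standard basis of $\Z^d$, define
\[
g_j(x,y,t,z)=(x-t_j,\;y,\;t,\;z+ye_j)\qquad\text{for }1\le j\le d,
\]
and let $g_j=\mathrm{id}$ for $j=0$ and for $d<j<N$. These maps commute with $T$. They preserve $\omega_V$, because for $1\le j\le d$,
\[
g_j^*\omega_V=\omega_V-dt_j\wedge dy+dt_j\wedge dy .
\]

Choose disjoint area-preserving embeddings of $D$ in $S^2$, centred at points $b_0,\dots,b_{N-1}$. Let $\psi$ be an area-preserving diffeomorphism of $D\setminus\{0\}$ that exchanges its two ends. Remove the submanifolds $V\times\{b_j\}$ from $V\times S^2$. For each $j$, attach a copy of $Y\setminus(V\times\{0\})$ by the map $g_j\times\psi$, from $V$ times the punctured disc at $b_j$ to $V\times(D\setminus\{0\})\subset Y$. The result is a closed connected symplectic manifold $M_d$ of dimension $2d+4$ with a free symplectic $T$ action.

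Write $[x],[y],[t_i],[z_i]\in\pi_1(V)$ for the classes of the coordinate circles. The inclusion of $V\times(D\setminus\{0\})$ in $(E(1)\setminus Q)\times T^{2d}$ is onto on fundamental groups, and its kernel is generated by $[x]$, $[y]$ and the meridian. By van Kampen's theorem, $\pi_1(M_d)$ is the quotient of $\pi_1(V)$ by the classes $(g_j^{-1})_*[x]$ and $(g_j^{-1})_*[y]$. These classes are
\[
[x],\qquad [y],\qquad [y]-[z_1],\ \dots,\ [y]-[z_d].
\]
So $\pi_1(M_d)\cong\Z^d$ is generated by the $[t_i]$, and each $[z_i]$ is trivial.

Let $p\in M_d$. Contracting the loop $a_d\mapsto a_d\cdot p$ deforms the orbit map $(a_1,\dots,a_d)\mapsto a_1\cdots a_d\cdot p$ to a map that is independent of $a_d$. By induction, the orbit map is null-homotopic. Since the action is free, the orbits are contractible.

The maps $g_j$ preserve $t$, so $t\colon M_d\to T^d$ is globally defined. It is a momentum map and a fibre bundle. On $\{t=0\}/T$ each $g_j$ induces the identity of $T^2$. The reduced space at $0$ is therefore the fibre sum of $T^2\times S^2$ with $N$ copies of $E(1)$, which is $E(N)$. The other reduced spaces are diffeomorphic to it.
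\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ranks}]
Hamiltonian actions have fixed points, so $h\le h'$. The kernel of $\pi_1(T)\to\pi_1(M)$ lies in $\ft_0$, so $h'\le h''$ by \eqref{eq:t0}. The number $m-h''$ is the rank of a two-form, so it is even and non-negative. If $k\le1$, then $h=h'$ by Theorem~\ref{thm:torus}.

Conversely, all five numbers add under products. We have the following actions.
\[
\begin{array}{l|ccccc}
 & k&m&h&h'&h''\\ \hline
T^d\text{ on }M_d&2&d&0&d&d\\
\text{the circle rotating }S^2&0&1&1&1&1\\
\text{a circle translating }T^2&0&1&0&0&1\\
T^2\text{ on itself}&0&2&0&0&0\\
\text{the trivial group on }S^2&1&0&0&0&0
\end{array}
\]
If $h'>h$, use the first row once, with $d=h'-h$. Use the next three rows $h$, $h''-h'$ and $(m-h'')/2$ times respectively. Use the last row to reach complexity $k$.
\end{proof}

\begin{example}\label{ex:some}
We construct a locally free symplectic circle action on a closed six-manifold that has both contractible and non-contractible orbits. Take $d=1$. Let $\tau$ be the involution of $V\times S^2$ that adds $1/2$ to $z$ and rotates $S^2$ by a half-turn. It is free and symplectic, and it commutes with the circle. On $(V\times S^2)/\tau$, the circle has stabilizer $\Z/2$ over the two poles and acts freely elsewhere.

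Choose discs $D_0,D_1\subset S^2$ that are disjoint from each other and from their images under the half-turn. Then $V\times D_0$ and $V\times D_1$ embed disjointly in the quotient. Attach two copies of $Y\setminus(V\times\{0\})$ there, using $g_0$ and $g_1$ as above. In the resulting manifold, $[y]$ and $[y]-[z]$ are trivial, so the free orbits are contractible. The double cover $V\times S^2\to(V\times S^2)/\tau$ is trivial over each $V\times D_j$, so it extends over the attached pieces. An orbit with stabilizer $\Z/2$, traversed once, lifts to a path that is not closed. Hence it is not contractible.
\end{example}

\section{Open questions}\label{sec:open}

The conclusion of Theorem~\ref{thm:main} holds for complexity $k\le1$ in every dimension. For $n\ge3$ and $2\le k\le n$ it fails on $M_1\times(S^2)^{n-3}$, which carries torus actions of each of these complexities. Exactly one pair $(n,k)$ remains, namely $n=k=2$, where the action is trivial. We have not been able to decide this case.

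\begin{question}
On a closed symplectic four-manifold, does every loop of symplectomorphisms with contractible orbits have zero flux?
\end{question}

By Theorem~\ref{thm:main} and \eqref{eq:complexity}, a counterexample would admit no non-trivial symplectic circle action, for any symplectic form.

The actions in Section~\ref{sec:free} have no fixed points, and the reduced spaces in Theorem~\ref{thm:examples} have $b_2\ge22$. So they do not settle Questions 8.1 and 8.4 of \cite{HK}. These ask whether a symplectic circle action with fixed points can have a non-contractible orbit, and how small $b_2$ of a reduced space can be for a free circle action with contractible orbits in dimension six.

\end{document}
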